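\documentclass[twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\nb}{\bar{n}}
\newcommand{\nE}{\bar{n}_{e}}

\begin{document}
\title{Thermal-Noise Limits of Free-Space Quantum Communications at High Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal rates for key and entanglement distribution through a free-space
link are known exactly when the link only loses photons. With background noise
they are only bounded, and the standard bounds drift apart as the loss grows.
Here we prove a lower bound that does not suffer from this drift. For
transmissivity $\tau$ and $\nb<\tau$ noise photons at the receiver, a two-way
protocol comes within $\nb(1-\tau)^{-1}[\frac12\log_2(\tau/\nb)+6]$ ebits per
mode of the best known upper bound. In the limit of high loss and small
$\nb/\tau$, this gap is at least four times smaller than that of multi-rail
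hashing, which we bound for all block sizes and photon numbers. Averaging over
turbulence and pointing errors, we determine the rate that a far-field link
loses to weak background noise within a factor of $3/2$.
\end{abstract}
\maketitle

\section{Introduction}

A quantum network that reaches mobile devices and satellites must operate where
very few of the transmitted photons arrive, and where the receiver also
collects light from the sky. To judge protocols in these conditions, one needs
to know how much of the capacity of the link is destroyed by this background.

The ultimate limits of free-space links were set out by
Pirandola~\cite{Source}, who averaged the Pirandola-Laurenza-Ottaviani-Banchi
(PLOB) bound~\cite{PLOB} over the fading process. For pure loss, the average is
the capacity. That case has since been solved at finite
energy~\cite{PirEnergy,Falco}, including multimode loss and observed
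fading~\cite{PirSped}. For thermal noise, Ref.~\cite{Source} left a gap between
the PLOB bound and the reverse coherent information (RCI)~\cite{RCI}. This gap
is widest, relative to the rate, at high loss.

The thermal PLOB bound remains the best converse at unconstrained energy. It is
attained by operations that preserve positivity of the partial
transpose~\cite{PPT} and by non-entangling operations~\cite{NonEnt}, so no
argument valid for those classes can lower it. On the achievability side, Mele,
Lami and Giovannetti~\cite{MLG} proved that the capacity is positive up to the
entanglement-breaking threshold. They gave one lower bound based on qubit
encodings, and another based on the multi-rail encoding of Ref.~\cite{Winnel}.
Barber and Pirandola~\cite{BPqubit} improved the first, and found the second to
be slightly better than theirs at the lowest noise they examined. They later
proved that the RCI is never optimal with noise~\cite{BPbeyond}, quantified the
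gain at weak loss, and asked whether larger blocks of modes can do better.
Trusted-noise methods~\cite{Trusted} give further bounds for secret keys only.

In this work we use large blocks to bound the distance from the PLOB bound in
terms of the signal-to-noise ratio, however high the loss. The receiver
compresses each block by a random measurement and returns about half of the
result to the sender by state merging. This half is enough to reveal the noise,
so that noisy blocks can be dropped before the rest is paid for.

The closest earlier idea is that of Ref.~\cite{BPbeyond}, where the receiver
merges all but one qubit of a mode and the sender then tests it. Our
entanglement bookkeeping follows the same principle. Random measurements and
their second-moment analysis come from state merging~\cite{HOW}. That half of a
randomized system suffices for a test is known from quantum
identification~\cite{HW,HP}, and discarding noisy pairs during distillation is
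central to Ref.~\cite{VV}. The new step is to compress a bosonic block to a
dimension set only by the signal-to-noise ratio, and to control the cost of
both the compression and the test.

Section~\ref{SecBounds} presents the bounds and compares them with earlier
ones. Section~\ref{SecProtocol} describes the protocol, and
Sec.~\ref{SecConcl} concludes. The proofs are in the appendices.

\section{Bounds for noisy free-space links}\label{SecBounds}

\subsection{Channel model and known bounds}

At each instant, Alice and Bob are connected by a thermal-loss channel
$\mathcal{E}_{\tau,\nb}$. This is a beam splitter of transmissivity $\tau$ that
mixes the signal with a thermal bath of $\nE:=\nb/(1-\tau)$ mean photons, so
that $\nb$ noise photons reach Bob. We write $E(\tau,\nb)\le K(\tau,\nb)$ for
its entanglement-distribution and secret-key capacities, with unlimited two-way
classical communication and no energy constraint. Both vanish for
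$\nb\ge\tau$. Define
\begin{align}
\Phi(\tau)&:=-\log_2(1-\tau),\\
h(x)&:=(x+1)\log_2(x+1)-x\log_2x .
\end{align}
For $0<\nb<\tau<1$, the RCI and PLOB bounds read~\cite{RCI,PLOB}
\begin{align}
E(\tau,\nb)&\ge\Phi(\tau)-h(\nE),\label{RCI}\\
K(\tau,\nb)&\le\Phi(\tau,\nb):=\Phi(\tau)-h(\nE)+\nE\log_2\frac1\tau .
\label{PLOB}
\end{align}
At fixed $\nb/\tau$ and growing loss, their difference $\nE\log_2(1/\tau)$
eventually exceeds $\Phi(\tau)$ itself.

In free space, $\tau$ follows a density $P_0(\tau)$ on $(0,\eta]$, where
$\eta<1$ accounts for diffraction, beam broadening, extinction and detector
efficiency. In the model of Refs.~\cite{Source,Vasy},
$\tau=\eta\exp[-(r/r_0)^\gamma]$, with shape and scale parameters $\gamma$ and
$r_0$, and the deflection $r$ has density $r\sigma^{-2}e^{-r^2/2\sigma^2}$. We
take $\nb<\eta$ constant, and we assume that the fading is tracked, so that the
parties know $\tau$ before each transmission. The capacities $E$ and $K$ of the
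fading link then obey~\cite{Source}
\begin{equation}
\mathcal{B}-h\!\left(\frac{\nb}{1-\eta}\right)\le E\le K\le\mathcal{U}
\le\mathcal{B},\label{old}
\end{equation}
where
\begin{equation}
\mathcal{B}:=\int_0^\eta\! d\tau\,P_0(\tau)\Phi(\tau),\quad
\mathcal{U}:=\int_{\nb}^\eta\! d\tau\,P_0(\tau)\Phi(\tau,\nb).
\end{equation}
Here $\mathcal{B}$ is the pure-loss capacity, the main formula of
Ref.~\cite{Source}.

\subsection{Improved bound for a stable channel}

Our main result is that, for all $0<\nb<\tau<1$,
\begin{equation}
E(\tau,\nb)\ge\Phi(\tau,\nb)
-\nE\left[\frac12\log_2\frac{\tau}{\nb}+6\right].\label{main}
\end{equation}
Thus $\log_2(1/\tau)$ in the gap is replaced by a function of the
signal-to-noise ratio. The proof is in Appendices~\ref{AppRate}
and~\ref{AppMain}. The constant $6$ is not optimized, and Eq.~(\ref{rate})
below is sharper at given parameters.

Let $a$ be $\log_2(1/\tau)$ and $b$ the bracket in Eq.~(\ref{main}). Since
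$\min\{a,b\}\le(a+2b)/3$, Eqs.~(\ref{RCI}) and~(\ref{main}) together give
\begin{equation}
\Phi(\tau,\nb)-E(\tau,\nb)\le\nE\left[\frac13\log_2\frac1{\nb}+4\right]
\end{equation}
at every transmissivity $\tau>\nb$.

\subsection{Incorporating the fading process}

For any density $P_0$ on $(0,\eta]$, averaging Eq.~(\ref{main}) gives
(Appendix~\ref{AppFading})
\begin{equation}
\mathcal{U}-\frac{\nb}{1-\eta}\left[\frac12\log_2\frac{\eta}{\nb}+6\right]
\le E\le K\le\mathcal{U}.\label{fade1}
\end{equation}
In terms of the pure-loss capacity, we find
\begin{align}
E&\ge\mathcal{B}-\frac{\nb}{1-\eta}
\left[\frac32\log_2\frac{\eta}{\nb}+6+\log_2e\right],\label{fade2}\\
K&\le\mathcal{B}-\nb\left[\log_2\frac{\eta(1-\eta)}{\nb}
+(1-\zeta)\log_2e\right].\label{fade3}
\end{align}
Here $\zeta$ is the mean of $\ln(\eta/\tau)$, which for beam wandering equals
$\Gamma(1+\gamma/2)(2\sigma^2/r_0^2)^{\gamma/2}$. Equation~(\ref{fade3}) is
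just an estimate of $\mathcal{U}$. It displays a logarithm that is missing from
the closed-form upper bound of Ref.~\cite{Source}, whose thermal correction is
$O(\nb)$.

Consider now the far field with weak background, i.e., $\eta\to0$ and
$\eta/\nb\to\infty$ at any relative speed, with $\zeta$ bounded. Then
\begin{equation}
1-o(1)\le\frac{\mathcal{B}-K}{\nb\log_2(\eta/\nb)}
\le\frac{\mathcal{B}-E}{\nb\log_2(\eta/\nb)}\le\frac32+o(1).
\end{equation}
Equation~(\ref{old}) gives no finite upper bound on these ratios in this limit.

\subsection{Analysis of the bounds}\label{SecAnalysis}

Fix $x:=\nb/\tau$ and let $\tau\to0$. The RCI becomes negative, while
Eqs.~(\ref{PLOB}) and~(\ref{main}) give
\begin{align}
\limsup_{\tau\to0}\frac{K(\tau,x\tau)}{\Phi(\tau)}
&\le1-x\ln\frac1x-x,\label{limUB}\\
\liminf_{\tau\to0}\frac{E(\tau,x\tau)}{\Phi(\tau)}
&\ge1-\frac32x\ln\frac1x-(1+6\ln2)x.\label{limLB}
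\end{align}

The relevant competitor at low noise is the multi-rail
method~\cite{Winnel,MLG}. Alice sends half of a maximally entangled state of
$M$ photons in $\ell$ modes, and Bob measures his total photon number $L$. For
each $L$, they hash in the better direction~\cite{DW} or discard the block. We
also allow any distillation protocol when $L\ge M$. Let $R_{\rm mr}$ be the
supremum of the rate over $M$ and $\ell$, both of which may depend on $\tau$.
In Appendix~\ref{AppMR} we prove that, for small $x$,
\begin{equation}
\limsup_{\tau\to0}\frac{R_{\rm mr}}{\Phi(\tau)}
\le1-3x\ln\frac1x+O\!\left(x\ln\ln\frac1x\right).\label{mr}
\end{equation}
In units of $x\ln(1/x)$, the leading distance from the upper bound is therefore
at least $2$ for multi-rail hashing and at most $1/2$ here.

The gain persists when the noise is much weaker than the signal. For
$\nb=\tau^p$ with $1<p<3$ and $\tau\to0$, Eq.~(\ref{main}) closes at least the
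fraction $(3-p)/2$ of the gap between Eqs.~(\ref{RCI}) and~(\ref{PLOB}).
Table~\ref{tab} shows two examples at $40$~dB of loss.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}\hline
$\nb$ & $(D,J)$ & RCI & Eq.~(\ref{rate}) & Upper bound\\\hline\hline
$10^{-5}$ & $(8,2)$ & $<0$ & $0.259$ & $0.670$\\\hline
$10^{-6}$ & $(32,4)$ & $0.852$ & $0.888$ & $0.944$\\\hline
\end{tabular}
\caption{Rates in units of $\Phi(\tau)$ at $\tau=10^{-4}$, obtained by
substitution in the closed formulas with $\ell=15000$.}\label{tab}
\end{table}

These improvements concern high loss and small $\nb/\tau$. We claim none at
weak loss or near the threshold $\nb=\tau$, and we have made no numerical
comparison with the optimized bounds of Refs.~\cite{BPqubit,Trusted}.

\section{Achievable rates from interactive distillation}\label{SecProtocol}

\subsection{Description of the protocol}

Choose integers $\ell,D\ge1$ and $J\ge0$, and set $\kappa:=2^JD$. The parties
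process many blocks of $\ell$ modes in parallel.

\emph{Transmission.} In each block, Alice sends half of a maximally entangled
state on the space with at most $M$ photons, where $M$ is large. Bob projects
onto the same space and drops the block if this fails.

\emph{Compression.} Bob performs a random measurement of rank $\kappa$ and
announces the outcome. He is left with a register $C_0$ of dimension $D$ and
with $J$ qubits $C_1,\ldots,C_J$.

\emph{Merging and testing.} For $j=0,\ldots,J$, Bob transfers the registers
$C_j$ of the surviving blocks to Alice by state merging. Alice tests whether
her systems lie in the subspace that they would typically occupy if the bath
had been in the vacuum. She announces the results, and the blocks that fail are
dropped.

The first merging step consumes ebits and the later ones return them with a
surplus. This surplus is the output of the protocol.

\subsection{Asymptotic rate}

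Let us set
\begin{align}
s&:=\ell\,\Phi(\tau), & q&:=1-(1+\nE)^{-\ell},\\
y&:=2^{J-s}/D, & \mu&:=\tfrac43y+2\sqrt{y/\ell}.
\end{align}
Thus $s$ is the pure-loss capacity of a block, and $q$ is the probability that
its bath contains a photon. For $0<\nb<\tau$ and $q\le1/2$, we prove in
Appendix~\ref{AppRate} that
\begin{align}
E(\tau,\nb)\ge\frac1\ell\Big\{&s-\log_2(1+2^s/\kappa)-H_2(q)\nonumber\\
&-q\left[s+\log_2D+\mu+h(\mu)\right]\Big\},\label{rate}
\end{align}
where $H_2$ is the binary entropy.

The terms have a simple meaning. A block of $\ell\sim1/\tau$ modes carries a
few ebits and is noisy with probability $q\sim x$. For each noise photon,
reverse hashing pays about $\log_2(1/x)$ ebits to identify the block and
$\log_2(1/\tau)$ more to identify the mode. The first payment is the term
$H_2(q)$, and it also appears in the PLOB bound. Compression caps the second at
$\log_2\kappa$, at a cost $O(1/\kappa)$ per block, so that $\kappa\sim1/x$ is
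enough.

For $J=0$, this already gives Eq.~(\ref{limLB}) with leading coefficient $2$ in
place of $3/2$. For $J>0$, the noise shows up once Alice holds
$D\sim\sqrt\kappa$ dimensions. This halves the second payment and gives $3/2$.

\section{Conclusions}\label{SecConcl}

We have shown that two-way protocols approach the thermal PLOB bound up to a
term controlled by the signal-to-noise ratio, at arbitrarily high loss. This
improves the thermal bounds of Ref.~\cite{Source} and, at high loss and low
relative noise, the later multi-rail hashing rates. For far-field links, the
leading cost of a weak background now lies between $1$ and $3/2$ times
$\nb\log_2(\eta/\nb)$.

The exact capacity remains unknown, and we have not shown that $3/2$ is
optimal. The protocol needs quantum memories and collective operations, so its
rate is a benchmark for practical schemes.

\appendix

\section{Proof of Eq.~(\ref{rate})}\label{AppRate}

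Throughout, $o(1)$ refers to $M\to\infty$ with all other parameters fixed. For
any $X\ge0$, normalized or not, we write $S(X):=-\Tr X\log_2X$.

\subsection{Flatness of the shared state}

Alice's system $A$ has dimension $d=\binom{M+\ell}{\ell}$. Let
$\varrho[\vartheta]$ be the joint output when the $\ell$ bath modes are in the
state $\vartheta$, extended linearly in $\vartheta$. For positive trace-class
$\vartheta$, we claim that
\begin{equation}
\varrho[\vartheta]\le\|\vartheta\|_\infty\,2^s/d.\label{flat}
\end{equation}
In fact, for a unit vector $\phi$ we have
$\langle\phi|\varrho[\vartheta]|\phi\rangle=\Tr(\vartheta Y_\phi)$ for some
$Y_\phi\ge0$. A coherent bath $|\alpha\rangle$ produces the pure-loss output,
displaced on Bob's side by $\sqrt{1-\tau}\,\alpha$. Displacement operators
satisfy $\int d^{2\ell}\beta\,\pi^{-\ell}W(\beta)XW(\beta)^\dagger=(\Tr X)I$,
and Alice's marginal is $I/d$. Hence
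\begin{equation}
\Tr Y_\phi=\int\frac{d^{2\ell}\alpha}{\pi^\ell}
\langle\alpha|Y_\phi|\alpha\rangle=\frac{1}{(1-\tau)^{\ell}d}=\frac{2^s}{d},
\end{equation}
which proves Eq.~(\ref{flat}).

Write the thermal bath as $(1-q)|0\rangle\langle0|+q\vartheta_1$. The state
$\vartheta_1$ is orthogonal to the vacuum, and its largest eigenvalue is
$\ell$-fold degenerate. Therefore $|0\rangle\langle0|+\ell\vartheta_1\le I$.

Let $\rho$ and $\rho_1$ be the unnormalized outputs for the thermal bath and
for $\vartheta_1$, after Bob's projection onto at most $M$ photons. For an
input with $m\le M$ photons, the thermal output has a photon number with mean
$\tau m+\ell\nb$ and variance $O(M)$. By Chebyshev's inequality, $\Tr\rho$ and
hence $\Tr\rho_1$ tend to $1$.

The pure-loss output is unaffected by Bob's projection. Split it as
$\rho_0+\rho_0'$, where $\rho_0$ collects the Kraus operators that lose at most
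$M':=\lfloor(1-\tau)M+M^{2/3}\rfloor$ photons. The number of lost photons is
binomial for each $m$, so $\Tr\rho_0'=o(1)$. The rank of $\rho_0$ is at most
$d_0:=\binom{M'+\ell}{\ell}$, and $d_0/d\to2^{-s}$. In summary,
\begin{gather}
\rho=(1-q)(\rho_0+\rho_0')+q\rho_1,\\
\rho\le2^s/d,\qquad\rho_0+\ell\rho_1\le2^s/d,\label{opbounds}
\end{gather}
and the $A$-marginals of $\rho$, $\rho_0$ and $\rho_1$ are at most $I/d$.
Equation~(\ref{opbounds}) implies
\begin{equation}
\Tr\rho_0^2\le\frac{1+o(1)}{d_0},\qquad
\Tr\rho_1^2\le\frac{1+o(1)}{\ell d_0}.\label{pur1}
\end{equation}
Since $\Tr\rho_0^2\ge(\Tr\rho_0)^2/d_0$, it also implies
\begin{equation}
\ell\Tr\rho_0\rho_1\le2^s/d-\Tr\rho_0^2\le o(1/d_0).\label{pur2}
\end{equation}

\subsection{Random compression}

Take $d\ge\kappa$, and let $V$ be a Haar-random map from Bob's $d$-dimensional
space $B$ to $C_0\cdots C_J$ with $VV^\dagger=I$. For $j=-1,0,\ldots,J$, define
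\begin{equation}
\mathcal{T}_j(X):=\frac{d}{\kappa}\Tr_{C_{j+1}\cdots C_J}(VXV^\dagger).
\end{equation}
The registers that remain have dimension $c_j=2^jD$, with $c_{-1}=1$. Those
traced out have dimension $c_j'=\kappa/c_j$. We have
$\av\Tr\mathcal{T}_j(X)=\Tr X$ and, for $X,Y\ge0$ on $AB$,
\begin{equation}
\av\Tr[\mathcal{T}_j(X)\mathcal{T}_j(Y)]
\le\frac{\Tr X_AY_A}{c_j}+\frac{\Tr XY}{c_j'}.\label{second}
\end{equation}
To see this, let $\mathbb{F}_j$ swap two copies of $C_0\cdots C_j$. By unitary
invariance,
\begin{equation}
(d/\kappa)^2\,\av[V^{\dagger\otimes2}\mathbb{F}_jV^{\otimes2}]
=\alpha I+\beta\mathbb{F}_B ,
\end{equation}
where $\mathbb{F}_B$ swaps two copies of $B$. The left side of
Eq.~(\ref{second}) is then $\alpha\Tr X_AY_A+\beta\Tr XY$. Tracing against $I$
and $\mathbb{F}_B$ gives $\alpha d^2+\beta d=d^2/c_j$ and
$\alpha d+\beta d^2=d^2/c_j'$. Because $d\ge c_jc_j'$, the solution obeys
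$0\le\alpha\le1/c_j$ and $0\le\beta\le1/c_j'$.

By Carath\'eodory's theorem, a finite ensemble $\{p_u,V_u\}$ reproduces the Haar
averages of $V^\dagger V$ and of all the operators
$V^{\dagger\otimes2}\mathbb{F}_jV^{\otimes2}$. Bob's measurement has Kraus
operators $\sqrt{p_ud/\kappa}\,V_u$, and from now on $\av$ is the average over
$p_u$.

\subsection{Performance of the tests}

For each outcome $u$ and each $j\ge0$, Alice's test is the projector $\Pi_j$
onto the support of $\mathcal{T}_j(\rho_0)$. We set $\Pi_{-1}=I$. These
projectors are nested, $\Pi_j\le\Pi_{j-1}\otimes I$, and the component $\rho_0$
passes all of them. We now show that
\begin{equation}
t_j:=\av\Tr[\Pi_j\mathcal{T}_j(\rho_1)]
\le\frac{y}{4^j}+\frac1{2^j}\sqrt{\frac y\ell}+o(1).\label{pass}
\end{equation}

Put $\xi_i:=\mathcal{T}_j(\rho_i)$ for $i=0,1$. These operators act in
dimension $a:=dc_j$, and the rank of $\Pi_j$ is at most $b:=d_0c_j'$. Note that
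$b/a\to y_j:=y4^{-j}$. From Eqs.~(\ref{pur1}), (\ref{pur2})
and~(\ref{second}),
\begin{align}
\av\Tr\xi_0^2&\le1/a+[1+o(1)]/b,\\
\av\Tr\xi_1^2&\le1/a+[1+o(1)]/(\ell b),\\
\av\Tr\xi_0\xi_1&\le1/a+o(1/b).
\end{align}
Let $Z:=\Pi_j-b\xi_0$. Since $\av\Tr\xi_i\to1$, we get $\av\Tr Z\le o(b)$ and
\begin{gather}
\av\Tr Z^2\le b-2b\Tr\rho_0+b^2\av\Tr\xi_0^2\le b[y_j+o(1)],\\
\av\Tr(\xi_1-I/a)^2\le[1/\ell+o(1)]/b .
\end{gather}
Now decompose
\begin{equation}
\Tr\Pi_j\xi_1=b\Tr\xi_0\xi_1+\frac{\Tr Z}{a}+\Tr[Z(\xi_1-I/a)].
\end{equation}
Averaging and applying the Cauchy-Schwarz inequality to the last term gives
Eq.~(\ref{pass}). Summing over $j$, we obtain $\sum_jt_j\le\mu+o(1)$.

\subsection{Entanglement balance}

We use the state-merging theorem~\cite{HOW} in the following form. Take many
copies of a finite-dimensional pure state of $C$, $A$ and a reference. With
free classical communication, $C$ can be transferred to the holder of $A$ at
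any cost above $S(C|A)$ ebits per copy. The global state is preserved with
vanishing error. A negative cost means that ebits are produced, decoupled from
everything else. In our case, the reference includes Bob's remaining qubits.

Let $\omega_j:=\mathcal{T}_j(\rho)$. Given $u$, Alice's unnormalized states
just before test $j$, after passing it, and after failing it are respectively
\begin{gather}
X_j:=\Pi_{j-1}\omega_j\Pi_{j-1},\qquad G_j:=\Pi_j\omega_j\Pi_j,\\
F_j:=(I-\Pi_j)X_j(I-\Pi_j).
\end{gather}
We also set $G_{-1}:=\omega_{-1}$, so that $\Tr_{C_j}X_j=G_{j-1}$ for all
$j\ge0$.

The surviving blocks with the same $u$ are in independent copies of one state,
and their number is concentrated around its mean. Merging $C_j$ therefore costs
$\av[S(X_j)-S(G_{j-1})]$ ebits per transmitted block. There are finitely many
outcomes and stages, so the total error vanishes. Pinching does not decrease
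entropy, hence $S(X_j)\le S(G_j)+S(F_j)$. The costs then telescope, and the net
yield per block satisfies
\begin{equation}
\mathcal{Y}\ge\av\Big[S(\omega_{-1})-S(G_J)-\sum_{j=0}^JS(F_j)\Big].
\label{yield}
\end{equation}

Let $\nu:=\Tr\rho=1-o(1)$. We have $\Tr\rho_A^2\le\nu/d$ and
$\Tr\rho^2\le\nu2^s/d$. Jensen's inequality and Eq.~(\ref{second}) with $j=-1$
give
\begin{align}
\av S(\omega_{-1})&\ge-\nu\log_2(\av\Tr\omega_{-1}^2/\nu)\nonumber\\
&\ge\nu\log_2d-\nu\log_2(1+2^s/\kappa).\label{first}
\end{align}

For the other terms, note that any $X\ge0$ of rank at most $n$ satisfies, for
every $w>0$,
\begin{equation}
S(X)\le(\Tr X)\log_2(n/w)+(w-\Tr X)\log_2e.
\end{equation}
Apply this to $G_J$ with $n=d_0$ and $w=1-q$. Apply it to $F_j$ with
$n=2^jDd$ and $w=q\mu^j/(1+\mu)^{j+1}$. The weights $w$ sum to at most $1$, and
the averaged traces sum to $\nu$. Defining $f:=\av\sum_j\Tr F_j$ and
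$f':=\av\sum_jj\Tr F_j$, we obtain
\begin{align}
\av\Big[S(G_J)+{}&\sum_jS(F_j)\Big]\le\nu\log_2d-s-\log_2(1-q)\nonumber\\
&+f\Big[s+\log_2\frac{D(1+\mu)(1-q)}{q}\Big]\nonumber\\
&+f'\log_2\frac{2(1+\mu)}{\mu}+o(1).\label{last}
\end{align}
The coefficients of $f$ and $f'$ are nonnegative because $q\le1/2$. Since
$\rho_0$ never fails a test, $f\le q+o(1)$. A block that fails after stage $j$
must have passed test $j$, so
\begin{equation}
f'\le q\sum_jt_j+o(1)\le q\mu+o(1).
\end{equation}
Insert these two bounds in Eq.~(\ref{last}), and combine it with
Eqs.~(\ref{yield}) and~(\ref{first}). The terms $\nu\log_2d$ cancel exactly.
Dividing by $\ell$ and letting $M\to\infty$ gives the right side of
Eq.~(\ref{rate}).

It remains to supply the ebits borrowed by the early stages, assuming that the
net yield is positive. For $\nb<\tau$, the capacity $E(\tau,\nb)$ is strictly
positive~\cite{MLG}. The parties can thus distill the stock needed for one
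batch of blocks. They then run $T$ batches in sequence, restoring the stock
from the output of each. The initial cost is a fraction $O(1/T)$ of the channel
uses, and the errors add up over the batches. Taking the batch size to infinity
first and $T\to\infty$ afterwards completes the proof.

\section{Proof of Eq.~(\ref{main})}\label{AppMain}

For $\nb<\tau$, the difference $\delta(\tau):=\Phi(\tau)-\Phi(\tau,\nb)$ equals
$\nE\log_2(\tau/\nE)+(1+\nE)\log_2(1+\nE)$. Using
$\nE/(1+\nE)\le\ln(1+\nE)\le\nE$ and $(1+\nE)(1-\tau)\le1$, we find
\begin{equation}
\nE\log_2\frac{e\tau(1-\tau)}{\nb}\le\delta(\tau)
\le\nE\log_2\frac{e\tau}{\nb}.\label{delta}
\end{equation}

Let $x=\nb/\tau$. If $\tau\ge\sqrt x/64$, then Eq.~(\ref{RCI}) already implies
Eq.~(\ref{main}). Otherwise $\tau<1/64$ and $\log_2[e(1-\tau)]>1.4$. By
Eq.~(\ref{delta}), it then suffices to prove
\begin{equation}
E(\tau,\nb)\ge\Phi(\tau)-\nE\left[\tfrac32\log_2(1/x)+7.4\right].
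\label{target}
\end{equation}
From $\tau\le\Phi(\tau)\ln2\le\tau/(1-\tau)$, we have
\begin{equation}
x\ln2\le\nE/\Phi(\tau)\le x\ln2/(1-\tau).
\end{equation}
The function $x\ln2\,[\frac32\log_2(1/x)+7.4]$ increases on $(0,1]$ and exceeds
$1$ at $x=1/8$. So Eq.~(\ref{target}) is trivial for $x\ge1/8$. For $x<1/8$, we
have $\tau<0.005525$ and $\Phi(\tau)<0.008$.

Choose $\ell=\lceil2/\Phi(\tau)\rceil$, so that $\ell\ge250$ and
$2\le s\le2.01$. The number $\bar q:=\ell\nE$ satisfies $q\le\bar q$ and
$2x\ln2\le\bar q<0.18$. The right side of Eq.~(\ref{rate}) decreases with $q$
on $[0,1/2]$, so we may replace $q$ by $\bar q$.

Take $D=2^{J+1}$. Then $y\le1/8$, $\mu\le0.212$ and $\mu+h(\mu)\le1.03$. The
ratio $t:=2^{s+1}/(D^2\bar q)$ exceeds $1$ for $J=0$, and it is divided by $4$
whenever $J$ grows by one. We fix $J$ so that $1/4<t\le1$. Since
$2^s/\kappa=t\bar q$ and $H_2(\bar q)\le\bar q\log_2(e/\bar q)$,
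Eq.~(\ref{rate}) yields $E(\tau,\nb)\ge\Phi(\tau)-\nE\Xi$ with
\begin{align}
\Xi&=t\log_2e+\log_2(e/\bar q)+s+\log_2D+1.03\nonumber\\
&=\tfrac32\log_2(1/\bar q)+\tfrac32s+\log_2e+1.53\nonumber\\
&\quad+\left(t\log_2e-\tfrac12\log_2t\right).
\end{align}
The last bracket is convex in $t$ and at most $\log_2e$ at both endpoints.
Using $\bar q\ge2x\ln2$, we get
\begin{align}
\Xi&\le\tfrac32\log_2(1/x)-0.70+3.02+2.89+1.53\nonumber\\
&<\tfrac32\log_2(1/x)+7.4 .
\end{align}
This proves Eq.~(\ref{target}).

\section{Averaging over the fading}\label{AppFading}

Divide $(\nb,\eta]$ into finitely many slots. Within a slot with lower edge
$\tau_k$, Bob can turn $\mathcal{E}_{\tau,\nb}$ into $\mathcal{E}_{\tau_k,\nb}$.
He attenuates by $\tau_k/\tau$ and restores the noise with a thermal ancilla.
The parties then code separately in each slot. The right side of
Eq.~(\ref{main}) is continuous on $[\nb,\eta]$, and it is negative at
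$\tau=\nb$. Refining the slots therefore achieves its integral against $P_0$
over $(\nb,\eta]$. Bounding $\tau$ by $\eta$ in the correction term gives
Eq.~(\ref{fade1}).

For $\tau>\nb$, Eqs.~(\ref{main}) and~(\ref{delta}) show that the rate falls
short of $\Phi(\tau)$ by at most the correction in Eq.~(\ref{fade2}). For
$\tau\le\nb$, the shortfall is $\Phi(\tau)\le\nb\log_2e/(1-\eta)$, which is
smaller. This proves Eq.~(\ref{fade2}).

For the converse, extend $\delta(\tau):=\Phi(\tau)$ to $\tau\le\nb$, so that
$\mathcal{B}-\mathcal{U}$ is the mean of $\delta$. For all $\tau\le\eta$,
\begin{equation}
\delta(\tau)\ge\nb\log_2[e(1-\eta)\tau/\nb].
\end{equation}
For $\tau>\nb$, this follows from Eq.~(\ref{delta}), $\nE\ge\nb$ and
$\delta\ge0$. For $\tau\le\nb$, it follows from $\Phi(\tau)\ge\tau\log_2e$ and
$\tau/\nb\ge\ln(e\tau/\nb)$. Averaging gives Eq.~(\ref{fade3}). Finally,
$\ln(\eta/\tau)=(r/r_0)^\gamma$ and $r^2/2\sigma^2$ is exponential with unit
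mean, which gives the stated value of $\zeta$.

\section{Limit of multi-rail hashing}\label{AppMR}

Here we prove Eq.~(\ref{mr}), measuring rates in nats. Let $\ell\ge2$,
$d_m:=\binom{m+\ell-1}{m}$ and $s_L:=\ln(d_M/d_{M-L})$.

\subsection{Spectrum of the conditional states}

A coherent input leaves each channel in a displaced thermal state. In normal
order, the Choi operator of $\ell$ uses is therefore proportional to
$e^{gQ^\dagger}u^{\hat n_A}v^{\hat n_B}e^{gQ}$. Here
$Q:=\sum_i\hat a_i\hat b_i$ acts on Alice's and Bob's modes, and
\begin{equation}
g=\frac{\sqrt\tau}{1+\nb},\quad u=1-\frac{\tau}{1+\nb},\quad
v=\frac{\nb}{1+\nb}.
\end{equation}

For $L\le M$, the sector with photon numbers $(M,L)$ is the direct sum of the
spaces $\mathcal{V}_k=Q^{\dagger\,L-k}\mathcal{H}_k$, for $k=0,\ldots,L$. Here
$\mathcal{H}_k$ is the kernel of $Q$ at photon numbers $(M-L+k,k)$. This is the
standard decomposition into harmonic polynomials under $U(\ell)$, with
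inequivalent irreducible components~\cite{Folland}. Their dimensions are
\begin{equation}
v_k=\frac{m+k+\ell-1}{\ell-1}\binom{m+\ell-2}{m}\binom{k+\ell-2}{k},
\end{equation}
where $m=M-L+k$. In particular, $v_0=d_{M-L}$ and
$v_{k+1}/v_k\ge(\ell-1)/(k+1)$.

Put $n:=L-k$ and $T:=M+\ell-1+k$. The relation
$[Q,Q^\dagger]=\hat n_A+\hat n_B+\ell$ gives
$Q^{\dagger i}Q^i=i!^2\binom ni\binom Ti$ on $\mathcal{V}_k$. Hence the
eigenvalue $\lambda_k$ of the conditional state on $\mathcal{V}_k$ is
proportional to
\begin{equation}
\Lambda_k=\sum_{i=0}^nz^i\binom ni\binom Ti,\quad
z:=\frac{g^2}{uv}=\frac{1}{x(1+\nb-\tau)}.
\end{equation}
Both marginals are maximally mixed, by Schur's lemma. So reverse hashing is the
better direction for $L\le M$, and its rate is
$I_L=\ln d_M+\sum_kp_k\ln\lambda_k$, with $p_k:=v_k\lambda_k$.

\subsection{Efficient blocks must be large}

The thermal channel is a pure-loss channel followed by added noise, so the rate
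$R$ cannot exceed that of the best protocol for the pure-loss output. There,
$L$ is binomial and the conditional state is uniform on $\mathcal{V}_0$.

Consider the product state with all photons in the first mode on both sides.
Its $U(\ell)$ twirl is separable and has weight $d_{M-L}/d_M$ on
$\mathcal{V}_0$. The relative entropy of entanglement of the conditional state,
which bounds its distillable entanglement, is thus at most
\begin{equation}
s_L\le\sum_{i=1}^{\ell-1}\frac{L}{M-L+i}.\label{sL}
\end{equation}
The binomial weights obey
$L\Pr(L)=\frac{\tau}{1-\tau}(M-L+1)\Pr(L-1)$. Therefore
\begin{equation}
R\le\frac{\tau}{1-\tau}\,\frac1\ell\sum_{i=0}^{\ell-2}\frac{M}{M+i}.
\end{equation}

Set $\epsilon:=3x\ln(1/x)$, with $x$ small. We only need to consider blocks
with $R\ge(1-\epsilon)\tau/(1-\tau)$. For these, $1/\ell\le\epsilon$ and
$(\ell-1)/[2(M+\ell)]\le\epsilon$. It follows that $\ell\le3\epsilon M$ and
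$\chi M\ge4$, where $\chi:=12\epsilon^2$.

\subsection{Cost of the noise}

With noise, the generating function of $L$ is
\begin{equation}
\av\,t^L=\frac{[1+(\tau-\nb)(t-1)]^M}{[1-\nb(t-1)]^{M+\ell}}.
\end{equation}
Choosing $t=\tau^{-1/2}$ gives $\Pr(L>\chi M)\le\tau^{\chi M/3}$ for small
$\tau$. No protocol extracts more than $\ln d_M\le\ell\ln(M+1)$ from a block.
Since $\chi M\ge4$, the sectors with $L>\chi M$ contribute $o(\tau)$ to the
rate, uniformly in $M$ and $\ell$.

Now let $L\le\chi M$, and define $\theta_k:=\Lambda_{k+1}/\Lambda_k$ for $k<L$.
The ratio of term $i$ in $\Lambda_{k+1}$ to term $i+1$ in $\Lambda_k$ is
\begin{equation}
\frac{(i+1)^2(T+1)}{zn(T+1-i)(T-i)}\le2\chi x .
\end{equation}
Hence $\theta_k\le2\chi x$. With $\lambda_0\le1/v_0$ and
$\bar k:=\sum_kkp_k$, this gives
\begin{equation}
I_L\le s_L-\bar k\ln\frac1{2\chi x}.\label{IL}
\end{equation}

To bound $\bar k$ from below, let $\langle\cdot\rangle$ be the average over the
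normalized terms $w_i$ of $\Lambda_k$. Comparing terms with the same $i$ gives
$\theta_k\ge\langle n-i\rangle/n$. Summing
$(i+1)^2w_{i+1}=z(n-i)(T-i)w_i$ gives
\begin{equation}
zT\langle n-i\rangle\ge\langle i^2\rangle\ge n^2-2n\langle n-i\rangle .
\end{equation}
Thus $\theta_k\ge n/(zT+2n)\ge[1-O(\epsilon)](L-k)/(zM)$. Next, sum
$(k+1)p_{k+1}\ge(\ell-1)\theta_kp_k$ over $k$, and use
$(\ell-1)/(zM)=O(\epsilon)$. The result is
\begin{equation}
\bar k\ge[1-O(\epsilon)]\frac{(\ell-1)L}{zM}.
\end{equation}
Together with Eqs.~(\ref{sL}) and~(\ref{IL}), this yields
\begin{equation}
I_L\le\frac{(\ell-1)L}{M}\left[1+O(\chi)
-\frac{1-O(\epsilon)}{z}\ln\frac1{2\chi x}\right].
\end{equation}
The bracket is positive for small $x$, so the bound also covers discarded
sectors.

Finally, $\av L=M\tau+\ell\nb=M\tau[1+O(\epsilon x)]$, and $1/z\to x$ as
$\tau\to0$. Moreover, $\chi=o(x)$ and
$\ln[1/(2\chi x)]=3\ln(1/x)-O(\ln\ln(1/x))$ as $x\to0$. Averaging over $L$ and
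dividing by $\ell$ proves Eq.~(\ref{mr}).

\end{document}
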